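\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{Addition-deletion for lines and conics via binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N20; Secondary 14H50, 32S22}
\keywords{conic-line arrangement, free curve, module of derivations}

\begin{abstract}
We give an elementary proof of the addition-deletion theorems of Schenck and Toh\v aneanu for conic-line arrangements with quasihomogeneous singularities. A determinant identity and two local vector fields show that addition and deletion are the same operation: passing to the kernel of a map given by two binary forms with no common zero. A basis of this kernel can be written down. No sheaves, Hilbert series or formulas for Milnor numbers are needed.
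\end{abstract}
\maketitle

\section{Introduction}

Let $S=\C[x,y,z]$. To a reduced curve $\CC=V(f)\subseteq\PP^2$ one attaches the graded module of polynomial vector fields tangent to it.

\begin{defn}
Set $D(\CC)=\{\theta\in\Der_\C(S)\mid\theta(f)\in\langle f\rangle\}$, graded by the degree of the coefficients of $\theta$. The curve is \emph{free} if $D(\CC)$ is a free module. The degrees of a homogeneous basis are then its \emph{exponents}, $\exp(\CC)$.
\end{defn}

A derivation is tangent to $\CC$ exactly when it is tangent to each component. The Euler derivation $E$ splits off: $D(\CC)=SE\oplus\{\theta\mid\theta(f)=0\}$. So $D(\CC)/SE$ is torsion free, and $\exp(\CC)=\{1,a,b\}$ means that $D(\CC)/SE$ has a basis in degrees $a,b$. The subject of this note is how freeness changes when a line or a smooth conic is added or removed.

\begin{exm}\label{ex:first}
The conic $V(yz-x^2)$ passes through the vertices of the triangle $V(x(x-y)(x-z))$. The module of the triangle has basis $E$, $\theta_1=(z-x)\partial_z$, $\theta_2=(x-y)\partial_y$. The module of the union has basis
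\[
E,\qquad x\theta_1-y\theta_2,\qquad z\theta_1-x\theta_2 .
\]
We will see that this is an instance of a general formula.
\end{exm}

\subsection{Earlier work}
Terao's addition-deletion theorem \cite{T} is the basic inductive test for freeness of hyperplane arrangements. Schenck and Toh\v aneanu extended it to unions of lines and smooth conics with quasihomogeneous singularities \cite[Theorems 2.5 and 3.4]{ST}.

Their proof has two stages. First, an exact sequence of sheaves is obtained by comparing Hilbert polynomials, using the formula for the Milnor number of a union. Then freeness is extracted by means of cohomology, duality, regularity and a case analysis.

Both stages have since been developed. Schenck, Terao and Yoshinaga \cite{STY} established the sequence for smooth curves of any degree, and gave a Hilbert series test for freeness. Dimca \cite{D} removed quasihomogeneity at the cost of a correction term. Addition and deletion for an arbitrary free curve are described by Dimca \cite{D} and M\u acinic--Pokora \cite{MP} for a line, and by M\u acinic \cite{M} for a conic; the last paper also shortens the second stage of \cite{ST}. M\u acinic--Vall\`es \cite{MV} work with the sequence and its dual through Chern classes and splitting types, and Pokora \cite[\S 6]{P} obtains the dual sequence directly. In these treatments the degree of the cokernel comes from a global count of Tjurina and Milnor numbers.

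\subsection{Milnor and Tjurina numbers}
If $f\in\C[x,w]$ is a reduced equation of a curve through the origin, then
\[
\mu=\dim\C\{x,w\}/\langle f_x,f_w\rangle,\qquad
\tau=\dim\C\{x,w\}/\langle f,f_x,f_w\rangle .
\]
These numbers do not depend on the coordinates or the equation. As in \cite[Definition 2.4]{ST}, the hypothesis we use is $\tau=\mu$, that is, $f\in\langle f_x,f_w\rangle\C\{x,w\}$. The ring $\C\{x,w\}$ is faithfully flat over the local ring of $\C[x,w]$ at the origin \cite{Se}, so $\tau=\mu$ gives polynomials $u,A,B$ with
\begin{equation}\label{eq:qh}
Af_x+Bf_w=uf,\qquad u(0)\neq0 .
\end{equation}

\begin{defn}
A \emph{triple} $(\CC',\CC,\CC'')$ consists of a nonempty reduced curve $\CC'$, its union $\CC=\CC'\cup C$ with a line or smooth conic $C\not\subseteq\CC'$, and the finite set $\CC''=\CC'\cap C$. It is \emph{quasihomogeneous along $C$} if $\CC$ has $\tau=\mu$ at every point of $\CC''$.
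\end{defn}

Every quasihomogeneous triple in the sense of \cite{ST} has this property. That the weaker hypothesis is enough was noticed in \cite[\S 2]{D}.

\subsection{Saito's criterion and the method}
We identify a derivation with its vector of coefficients.

\begin{prop}[Saito \cite{S80}]\label{prop:saito}
Homogeneous $\theta_0,\theta_1,\theta_2\in D(V(f))$ form a basis if and only if $\det(\theta_0,\theta_1,\theta_2)\in\C^*f$. In particular, the exponents of a free curve add up to its degree.
\end{prop}

Besides this and \eqref{eq:qh}, we only use the fact that a germ of a plane curve contains a holomorphically parametrized branch \cite[Chapter 2]{W}.

Theorems \ref{thm:line} and \ref{thm:conic} below contain the two theorems of \cite{ST}. The statements are known; our contribution is the proof. It uses two maps to binary forms. One is the restriction map of \cite{T,ST}. The other is the analogue for curves of division by Terao's polynomial $B$ (see \cite[Proposition 4.41]{OT} and \cite{A}). Their sheaf versions are the two sequences mentioned above. The point is that their product is a determinant. Because of this, one good vector field for each map, at each point of $C$, determines both maps, and no global count is required. Deletion then needs no argument beyond the one for addition.

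\section{Adding or deleting a line}

\begin{exm}
The curve $\CC'=V(z(yz-x^2))$ has basis $E$, $\theta_1=z\partial_x+2x\partial_y$, $\theta_2=x\partial_x+2y\partial_y$. The line $V(y)$ meets it in two points, and the union has basis $E,y\theta_1,\theta_2$. The exponents change from $\{1,1,1\}$ to $\{1,1,2\}$.
\end{exm}

\begin{thm}\label{thm:line}
Suppose that $(\CC',\CC,\CC'')$ is quasihomogeneous along a line $C$, and let $k=|\CC''|$. Then $\CC'$ is free with exponents $\{1,k-1,a\}$ if and only if $\CC$ is free with exponents $\{1,k-1,a+1\}$.
\end{thm}

The preparations are the same for a line and a conic, so we make them for both. Let $C=V(g)$ have degree $e\in\{1,2\}$, let $\CC'=V(h)$ have degree $n$, and put
\[
D=D(\CC),\quad D'=D(\CC'),\quad M=D/SE\ \subseteq\ M'=D'/SE,\quad k=|\CC''|.
\]
Let $R=\C[s,t]$. Choose coordinates so that $g$, and a parametrization of $C$ by $\PP^1$, are given by
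\[
\begin{array}{lll}
e=1:\quad & g=y, & (\bar x,\bar y,\bar z)=(s,0,t),\\[2pt]
e=2: & g=yz-x^2,\quad & (\bar x,\bar y,\bar z)=(st,s^2,t^2).
\end{array}
\]
The substitution $u\mapsto\bar u$ is a ring map $S\to R$ with kernel $\langle g\rangle$, and it takes $S_d$ onto $R_{ed}$. We regard $R$ as an $S$-module through it. Write
\[
\bar h=PQ,
\]
where $P$ is squarefree and has the same zeros as $\bar h$. Thus $\deg P=k$ and $\deg Q=en-k$.

We first construct the local vector fields. This is the only place where $\tau=\mu$ is used.

\begin{lem}\label{lem:local}
Let $h\in\C[x,w]$ with $wh$ reduced, and put $\nu=\ord_0h(x,0)$ and $\epsilon=\min(\nu,1)$. If $\nu\geq1$, assume that $V(wh)$ has $\tau=\mu$ at the origin. Then there are polynomial vector fields $\xi$, tangent to $V(wh)$, and $\xi'$, tangent to $V(h)$, with
\[
\ord_0\xi(x)|_{w=0}=\epsilon,\qquad \ord_0\xi'(w)|_{w=0}=\nu-\epsilon .
\]
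\end{lem}

\begin{proof}
Take $\xi'=h\partial_w$ if $\nu=0$, and $\xi'=h_x\partial_w-h_w\partial_x$ if $\nu\geq1$. If $\nu\leq1$, take $\xi=h\partial_x$.

Now let $\nu\geq2$, and take $\xi=A\partial_x+B\partial_w$ from \eqref{eq:qh} with $f=wh$. Reducing \eqref{eq:qh} modulo $w$ shows that $B=\beta w$ for a polynomial $\beta$. With $\alpha=u-\beta$, the equation becomes
\begin{equation}\label{eq:local}
Ah_x+\beta wh_w=\alpha h .
\end{equation}
Setting $w=0$, we see that $A(x,0)$ has order one provided $\alpha(0)\neq0$.

To check this, use the polar curve $V(h_x)$, as in Teissier's lemma \cite{Te}. It passes through the origin because $\nu\ge2$. Parametrize one of its branches there, and let a dot denote the derivative in the parameter. Along the branch, $\dot h=h_w\dot w$. The function $w$ is not identically zero on the branch, since $h_x(x,0)\not\equiv0$. Neither is $h$, for otherwise $h$, $h_x$ and $h_w$ would all vanish on it, whereas $V(h)$ is reduced. So $w$ and $h$ have finite orders $i,j>0$ along the branch. There \eqref{eq:local} gives
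\[
\beta\,\dot h/h=\alpha\,\dot w/w ,
\]
and taking residues yields $j\beta(0)=i\alpha(0)$. Since $\alpha(0)+\beta(0)=u(0)\neq0$, we conclude that $\alpha(0)\neq0$.
\end{proof}

Next we restrict to $C$. For $\theta\in D$, the vectors $\bar E$ and $\bar\theta$ are both orthogonal to $\overline{\nabla g}$, whose entries have no common factor. Hence
\[
\bar E\times\bar\theta=r(\theta)\,\overline{\nabla g}
\]
for a unique $r(\theta)\in R$. The map $r$ is $S$-linear, and it is characterized by the identity
\begin{equation}\label{eq:det}
\overline{\det(E,\theta,\eta)}=r(\theta)\,\overline{\eta(g)}\qquad\text{for all }\eta\in\Der_\C(S).
\end{equation}

\begin{defn}
Let $N$ be a graded $S$-module. An $S$-linear map $\lambda:N\to R$ is \emph{base point free with shift $\delta$} if $\lambda(N_d)\subseteq R_{ed-\delta}$ for all $d$, and the forms in its image have no common zero on $\PP^1$.
\end{defn}

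\begin{prop}\label{prop:maps}
Suppose the triple is quasihomogeneous along $C$, and put $c=k+e-2$. The formulas $\rho(\theta)=r(\theta)/P$ and $\sigma(\eta)=\overline{\eta(g)}/Q$ define exact sequences
\[
0\longrightarrow M'(-e)\stackrel{g}{\longrightarrow}M\stackrel{\rho}{\longrightarrow}R,
\qquad\quad
0\longrightarrow M\longrightarrow M'\stackrel{\sigma}{\longrightarrow}R .
\]
The maps $\rho$ and $\sigma$ are base point free, with shifts $c$ and $e(n-1)-c$ respectively.
\end{prop}

\begin{proof}
Let $\theta\in D$ and $\eta\in D'$. Modulo $h$, the matrix with rows $E,\theta,\eta$ kills $\nabla h$, and hence so does its determinant. As $h$ is reduced, no factor of $h$ divides every entry of $\nabla h$. So $h$ divides the determinant, and \eqref{eq:det} gives
\begin{equation}\label{eq:div}
PQ\ \text{ divides }\ r(\theta)\,\overline{\eta(g)}\qquad\text{for all }\theta\in D,\ \eta\in D'.
\end{equation}

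We claim that for each $p\in\PP^1$ there are homogeneous $\theta_p\in D$ and $\eta_p\in D'$ with
\begin{equation}\label{eq:sharp}
\ord_p r(\theta_p)=\ord_pP,\qquad \ord_p\overline{\eta_p(g)}=\ord_pQ .
\end{equation}
A linear change of $s,t$ is induced by a linear change of $x,y,z$, which by \eqref{eq:det} only rescales $r$. So we may assume $p=(0:1)$. On the chart $z=1$, the functions $x$ and $w=g(x,y,1)$ are polynomial coordinates, and $C$ is the axis $w=0$, with parameter $x=s$ when $t=1$. Take $\xi,\xi'$ from Lemma \ref{lem:local}; here $\epsilon=\ord_pP$ and $\nu-\epsilon=\ord_pQ$. Write these fields in terms of $\partial_x,\partial_y$ and homogenize their coefficients to a large degree. This gives $\theta_p\in D$ and $\eta_p\in D'$, both killing $z$. On $z=1$ we have
\[
\det(E,\theta_p,\partial_y)=\xi(x),\qquad \partial_y(g)=1,\qquad \eta_p(g)=\xi'(w),
\]
so \eqref{eq:sharp} follows from \eqref{eq:det} and the lemma.

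Now put $\eta=\eta_p$ in \eqref{eq:div}, for each $p$. This shows that $P$ divides every $r(\theta)$. Putting $\theta=\theta_p$ shows that $Q$ divides every $\overline{\eta(g)}$. Thus $\rho$ and $\sigma$ take values in $R$, and by \eqref{eq:sharp} they have no base point. Both kill $E$. In degree $d$ their values have degrees $e(d+2-e)-k$ and $e(d+e-1)-(en-k)$, which for $e=1,2$ are the stated shifts.

The kernel of $\sigma$ is $M$ by definition, and $\rho$ kills $gM'\simeq M'(-e)$. Finally, suppose $\theta\in D_d$ and $r(\theta)=0$. The entries of $\bar E$ have no common factor, so $\bar\theta$ is $\bar E$ times an element of $R_{e(d-1)}$. That element is $\bar u$ for some $u\in S_{d-1}$, so $\theta-uE=g\eta$ for a derivation $\eta$. Since $g$ is prime to $h$, we have $\eta\in D'$.
\end{proof}

So addition and deletion both amount to finding the kernel of a base point free map. The first case is the change of basis familiar from Terao's theorem \cite[Chapter 4]{OT}.

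\begin{lem}\label{lem:constant}
Let $N$ have a basis $\theta_1,\theta_2$ in degrees $d_1,d_2$, and let $\lambda:N\to R$ be base point free with shift $ed_1$. Then $\ker\lambda$ has a basis in degrees $d_1+e,\,d_2$.
\end{lem}

\begin{proof}
The form $\lambda(\theta_1)$ is a constant. If it is zero, then $\lambda(\theta_2)$ has no zeros, so it is a nonzero constant and $d_1=d_2$; in that case exchange $\theta_1$ and $\theta_2$. We may thus assume $\lambda(\theta_1)=1$. Choose $u\in S_{d_2-d_1}$ with $\bar u=\lambda(\theta_2)$, taking $u=0$ if $d_2<d_1$. On the basis $\theta_1,\ \theta_2-u\theta_1$ the map takes the values $1,0$. So its kernel has basis $g\theta_1,\ \theta_2-u\theta_1$.
\end{proof}

\begin{prop}\label{prop:even}
Suppose the triple is quasihomogeneous along $C$, and $c=em$ for an integer $m$. Then $M'$ has a basis in degrees $m,a$ if and only if $M$ has a basis in degrees $m,a+e$.
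\end{prop}

\begin{proof}
If $M'$ has a basis in degrees $m,a$, then $n-1=m+a$ by Proposition \ref{prop:saito}, so $\sigma$ has shift $ea$. By Lemma \ref{lem:constant}, $M=\ker\sigma$ has a basis in degrees $a+e,\,m$.

If $M$ has a basis in degrees $m,a+e$, apply the lemma to $\rho$, which has shift $em$. Then $M'(-e)\simeq\ker\rho$ has a basis in degrees $m+e,\,a+e$.
\end{proof}

For a line $c=k-1$, and Theorem \ref{thm:line} is the case $e=1$ of the proposition.

\section{Adding or deleting a conic}

For a conic $c=k$, so Proposition \ref{prop:even} applies when $k$ is even. When $k$ is odd, the forms in the images of $\rho$ and $\sigma$ have odd degree.

\begin{exm}
In Example \ref{ex:first} we have $k=3$, and we may take $P=st(s-t)$ and $Q=-st(s-t)$. Then $\sigma(\theta_1)=s$ and $\sigma(\theta_2)=t$.
\end{exm}

\begin{thm}\label{thm:conic}
Suppose that $(\CC',\CC,\CC'')$ is quasihomogeneous along a smooth conic $C$, and let $k=|\CC''|$.
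\begin{enumerate}
\item For $k=2m$, the curve $\CC'$ is free with exponents $\{1,m,a\}$ if and only if $\CC$ is free with exponents $\{1,m,a+2\}$.
\item For $k=2m+1$, the curve $\CC'$ is free with exponents $\{1,m,m\}$ if and only if $\CC$ is free with exponents $\{1,m+1,m+1\}$.
\item For $k=2m+1$ and $a\neq m$, if $\exp(\CC')=\{1,m,a\}$ then $\CC$ is not free, and if $\exp(\CC)=\{1,m+1,a+1\}$ then $\CC'$ is not free.
\end{enumerate}
\end{thm}

One more kernel has to be computed.

\begin{lem}\label{lem:linear}
Let $e=2$, let $N$ have a basis $\theta_1,\theta_2$ in degrees $d,d$, and let $\lambda:N\to R$ be base point free with shift $2d-1$. Then $\ker\lambda$ has a basis in degrees $d+1,\,d+1$.
\end{lem}

\begin{proof}
The linear forms $\lambda(\theta_1),\lambda(\theta_2)$ have no common zero, so after a constant change of basis they are $s,t$. The elements
\[
\eta_1=x\theta_1-y\theta_2,\qquad \eta_2=z\theta_1-x\theta_2
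\]
are independent and lie in the kernel. For any $u,v\in S$,
\[
g\,(u\theta_1+v\theta_2)=(yu+xv)\,\eta_2-(xu+zv)\,\eta_1 .
\]
If $u\theta_1+v\theta_2$ is in the kernel, then $s\bar u+t\bar v=0$. The two coefficients on the right restrict to $s$ and $t$ times this expression, so both are divisible by $g$. Hence $\eta_1,\eta_2$ generate the kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conic}]
Part (1) is Proposition \ref{prop:even} with $e=2$.

(2) If $M'$ has a basis in degrees $m,m$, then $n-1=2m$, so $\sigma$ has shift $2m-1$. By Lemma \ref{lem:linear}, $M$ has a basis in degrees $m+1,m+1$. Conversely, if $M$ has such a basis, apply the lemma to $\rho$, which has shift $2(m+1)-1$. Then $M'(-2)$ has a basis in degrees $m+2,m+2$.

(3) It is enough to show that if $k$ is odd, and $M'$ and $M$ have homogeneous bases $\theta_1,\theta_2$ and $\eta_1,\eta_2$, then $\deg\theta_1=\deg\theta_2$ and $\deg\eta_1=\deg\eta_2$. Write $\eta_i=a_{i1}\theta_1+a_{i2}\theta_2$. By Proposition \ref{prop:saito},
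\[
a_{11}a_{22}-a_{12}a_{21}\in\C^*g .
\]
Suppose some entry, say $a_{11}$, is a nonzero constant. From $\sigma(\eta_1)=0$ we see that $\sigma(\theta_1)$ is a multiple of $\sigma(\theta_2)$. Then $\sigma(\theta_2)$ has no zeros, which is impossible for a form of odd degree. So no entry is a nonzero constant. Since $g$ is irreducible, both products in the determinant are then nonzero. Each has degree two, so all four entries are linear. Thus $\deg\eta_i=\deg\theta_j+1$ for all $i,j$.
\end{proof}

\medskip
\noindent\textbf{Concluding remarks.}
\begin{enumerate}
\item The proof is constructive. Given a basis for one of the two curves, evaluate $\sigma$ or $\rho$ on it. Lemma \ref{lem:constant} or \ref{lem:linear} then gives a basis for the other curve, after division by $g$ in the case of deletion.

\item By Saito's theorem \cite{S71}, $\tau=\mu$ holds exactly when the germ is weighted homogeneous in suitable coordinates. The weighted Euler field is the model for $\xi$ in Lemma \ref{lem:local}. The polar curve argument makes it unnecessary to invoke that theorem.

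\item The hypothesis on the singularities cannot simply be dropped. In \cite[Examples 2.1 and 2.3]{ST}, a line with $k=4$ changes the exponents from $\{1,2,4\}$ to $\{1,3,4\}$, and $\tau\neq\mu$ at one point of $\CC''$. For the corrected statements in that setting, see \cite{D,M,MP}.
\end{enumerate}

\end{document}
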